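\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\title{A Short Proof of the Centraliser Dimension Theorem for Partially Commutative Groups
\footnote{{\em 2020 Mathematics Subject Classification} 20F36 (primary), 20E08, 20E15 (secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cd}{\operatorname{cdim}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Duncan, Kazachkov and Remeslennikov proved that the centraliser dimension of a
free partially commutative group is attained by a chain of centralisers of sets
of canonical generators. We give a short inductive proof, which uses only
retractions and elementary facts about groups acting on trees.
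\end{abstract}

\section{Introduction}

The maximal length of a chain of centralisers is a basic invariant of a group;
see \cite{Schmidt,MS}. For partially commutative groups, or right-angled Artin
groups, Duncan, Kazachkov and Remeslennikov \cite{DKR1} showed that it can be
read off from the defining graph. Related questions have since been studied
for partially commutative nilpotent and metabelian groups \cite{Bl,Tim}. The
purpose of this paper is to give a simpler proof of the theorem of \cite{DKR1}.

Fix a finite simple graph $\Gamma$ with vertex set $X$. The corresponding
{\em partially commutative group} is
\[
G=\la X\mid xy=yx \textrm{ whenever $x$ and $y$ are adjacent in }\Gamma\ra .
\]
For $S\subseteq G$ let $C(S)$ consist of the elements which commute with every
element of $S$. These subgroups, the {\em centralisers} of $G$, form a lattice
$\fC(G)$ under inclusion. We call $C(Y)$ {\em canonical} when $Y\subseteq X$,
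and write $\fC(X;G)$ for the finite set of canonical centralisers. The sign $<$
always denotes strict inclusion.

\begin{defn}
The {\em height} $h(C)$ of a centraliser $C$ is the supremum of the lengths $k$
of chains $C=C_0>\cdots>C_k$ in $\fC(G)$. For canonical $C$ we define $h_X(C)$
in the same way, using chains in $\fC(X;G)$. The {\em centraliser dimension} of
$G$ is $\cd(G)=h(G)$.
\end{defn}

The main theorem of \cite{DKR1} states that $\cd(G)$ equals $h_X(G)$, the
height of the lattice $\fC(X;G)$. The original proof begins with a longest
chain of centralisers, which exists because $G$ is linear, and alters the
elements defining it, in three stages, until they are generators. The same
authors gave a shorter proof in \cite[Theorem 4.1]{DKR2}. There they develop an
intersection theory for parabolic and quasiparabolic subgroups, use it to
classify all centralisers, and then count the cyclic factors which appear and
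disappear along a chain. Both proofs rest on the description of the centraliser
of an arbitrary element \cite{Ser,DK} and on the divisibility theory of
\cite{EKR}.

None of these results is needed here. In Theorem \ref{thm:main} we show by
induction that $h(P)=h_X(P)$ for every canonical centraliser $P$. Let $H<P$ be
a centraliser. Up to conjugacy, either $H$ lies in a canonical centraliser one
step below $P$, or the kernel of a homomorphism $H\to\ZZ$ lies in a canonical
centraliser two steps below $P$ (Lemma \ref{lem:step}). In the second case,
passing to the kernel shortens a chain by at most one (Lemma \ref{lem:cyclic}).
Either way $h(H)\le h_X(P)-1$.

The idea that a cyclic factor is compensated by a pair of non-commuting
generators comes from Step 3 of the proof in \cite{DKR1} and from
\cite[Lemma 4.3]{DKR2}. Centralisers are viewed as extensions of parabolic
subgroups by abelian groups in Fioravanti's work on special groups \cite{Fio}.
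The retractions and trees used below are standard tools, as in
\cite[Section 3]{AM} and \cite[Section 3]{CKN}, and the facts in Section
\ref{sec:prelim} are known (see \cite{AM,DK,DKR2}). We prove them nevertheless,
so that the only results quoted are basic ones from \cite{Serre}. The new part
is the induction of Section \ref{sec:height}, which avoids determining the
structure of $H$.

\section{Preliminaries}\label{sec:prelim}

For $x\in X$ let $X_x=X\setminus\{x\}$ and let $x^\perp$ consist of $x$ and its
neighbours in $\Gamma$. For $Y\subseteq X$ put
$Y^\perp=\{x\in X: Y\subseteq x^\perp\}$ and $G(Y)=\la Y\ra$. We write
$H^g=g^{-1}Hg$, and
\[
H\preceq Y\quad\textrm{if}\quad H^g\le G(Y)\textrm{ for some }g\in G.
\]
The abelianisation of $G$ is free abelian on $X$, so $\la x\ra\preceq Y$ only
if $x\in Y$.

Sending the generators outside $Y$ to $1$ defines a retraction
$\pi_Y:G\to G(Y)$. Hence $G(Y)$ is the partially commutative group of the full
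subgraph on $Y$. Also $\pi_Y(G(Z))=G(Y\cap Z)$, and therefore
$G(Y)\cap G(Z)=G(Y\cap Z)$.

For each $x\in X$, the presentation of $G$ exhibits it as an HNN-extension of
$G(X_x)$, with stable letter $x$ centralising $G(x^\perp\setminus\{x\})$. So
$G$ acts without inversions on the Bass--Serre tree $T_x$
\cite[I.5.3]{Serre}. All vertices lie in the orbit of a vertex $v_x$ with
stabiliser $G(X_x)$, and all edge stabilisers are conjugate to
$G(x^\perp\setminus\{x\})$. An element which fixes no vertex is called
{\em hyperbolic}. Such an element preserves a unique line, its {\em axis}, on
which it acts as a non-trivial translation \cite[I.6.4]{Serre}. We use the
following two consequences.
\begin{enumerate}[{T}1.]
\item A subgroup $H$ fixes a vertex of $T_x$ if and only if $H\preceq X_x$. If
$H$ fixes two distinct vertices then it fixes the path between them, so
$H\preceq x^\perp$.
\item Let $a$ be hyperbolic on $T_x$. Elements of $C(a)$ preserve the axis of
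$a$, and act on it as translations, since a reflection does not commute with a
non-trivial translation. Signed translation length is therefore a homomorphism
$\tau:C(a)\to\ZZ$. Its kernel fixes the axis pointwise, and elements outside
the kernel are hyperbolic.
\end{enumerate}

\begin{lem}\label{lem:basic}
Let $Y,Z\subseteq X$, let $H$ be a subgroup of $G$ and let $a,b\in G$.
\begin{enumerate}[\rm (i)]
\item If $H\preceq Y$ and $H\preceq Z$ then $H\preceq Y\cap Z$.
\item If $a\neq1$ and $\pi_Z(a)=1$ then $a$ is hyperbolic on $T_x$ for some
$x\in X\setminus Z$.
\item If $H\le G(Z)$ is normalised by $b\notin G(Z)$ then $H\preceq y^\perp$
for some $y\in X\setminus Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume that $H\le G(Y)$ and $H^g\le G(Z)$. Applying $\pi_Y$ to the
second inclusion gives $H^{\pi_Y(g)}\le G(Y\cap Z)$.

(ii) Otherwise $\la a\ra\preceq X_x$ for all $x\notin Z$, by T1. Then (i) gives
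$a^g\in G(Z)$ for some $g$, so $a^g=\pi_Z(a^g)=1$, a contradiction.

(iii) As $G(Z)=\bigcap_{y\notin Z}G(X_y)$, there is $y\notin Z$ with
$bv_y\neq v_y$. Now $H$ fixes $v_y$, and $H=bHb^{-1}$ fixes $bv_y$, so T1
applies.
\end{proof}

\begin{lem}\label{lem:cent}
Let $Y\subseteq X$ and $S\subseteq G$.
\begin{enumerate}[\rm (i)]
\item $C(Y)=G(Y^\perp)$.
\item If $b^n\in C(S)$, where $n\ge1$, then $b\in C(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) It suffices to show that $C(x)\le G(x^\perp)$ for $x\in X$. If this fails
then Lemma \ref{lem:basic}(iii) gives $\la x\ra\preceq y^\perp$ for some
$y\notin x^\perp$. This is impossible, as $x\notin y^\perp$.

(ii) Since $(b^s)^n=b^n$ for $s\in S$, it suffices to show that $b^n=c^n$
implies $b=c$. We use induction on $|X|$, and may assume by symmetry that
$b\ne1$. By Lemma \ref{lem:basic}(ii), with $Z=\emptyset$, the element $b$ is
hyperbolic on some $T_x$, and so is $b^n$. Let $\tau:C(b^n)\to\ZZ$ be as in T2.
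Both $b$ and $c$ lie in $C(b^n)$ and $n\tau(b)=n\tau(c)$, so $b^{-1}c$ fixes a
vertex of $T_x$. By induction $\pi_{X_x}(b^{-1}c)=1$. Hence $b^{-1}c=1$, by
Lemma \ref{lem:basic}(ii) with $Z=X_x$.
\end{proof}

The intersection of two canonical centralisers is clearly canonical. If they
are $G(Y)$ and $G(Z)$ then their join in $\fC(G)$ is $C(C(Y\cup Z))$, which
equals $C((Y\cup Z)^\perp)$ by Lemma \ref{lem:cent}(i). Thus $\fC(X;G)$ is a
sublattice of $\fC(G)$.

\section{Heights of canonical centralisers}\label{sec:height}

We begin by locating the centralisers which lie below a given canonical one.

\begin{lem}\label{lem:step}
Let $P$ be a canonical centraliser and let $H<P$ be a centraliser. Then, for
some conjugate $K$ of $H$, either
\begin{enumerate}[\rm (a)]
\item there is a canonical centraliser $Q$ with $K\le Q<P$; or
\item there are canonical centralisers $R<Q<P$ and a homomorphism $K\to\ZZ$
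whose kernel lies in $R$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $P=G(Y)$ and $H=C(S)$. As $H<P$, some $s\in S$ does not centralise $P$.
On the other hand $\pi_{Y^\perp}(s)$ does centralise $P$. Hence
$a=s\,\pi_{Y^\perp}(s)^{-1}$ satisfies
\[
a\neq 1,\qquad \pi_{Y^\perp}(a)=1,\qquad H\le C(a).
\]
By Lemma \ref{lem:basic}(ii), $a$ is hyperbolic on $T_x$ for some
$x\notin Y^\perp$. Put
\[
Q=P\cap C(x)=G(Y\cap x^\perp).
\]
This is a canonical centraliser, and $Q<P$ because $Y\nsubseteq x^\perp$. If
$H\preceq x^\perp$ then $H\preceq Y\cap x^\perp$, by Lemma
\ref{lem:basic}(i), and (a) holds.

Suppose then that $H\not\preceq x^\perp$. Restrict the homomorphism
$\tau:C(a)\to\ZZ$ of T2 to $H$, and let $N$ be the kernel of the restriction.
As $N$ fixes a line in $T_x$, we have $N^g\le G(x^\perp)$ for some $g$. The
group $H^g$ normalises $N^g$ and is not contained in $G(x^\perp)$, so Lemma
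\ref{lem:basic}(iii) gives $N\preceq y^\perp$ for some $y\notin x^\perp$. Since
also $N\le G(Y)$, Lemma \ref{lem:basic}(i) shows that a conjugate $N^f$ lies in
the canonical centraliser
\[
R=Q\cap C(y)=G(Y\cap x^\perp\cap y^\perp).
\]
Finally, $H\neq N$, so $H$ contains an element which is hyperbolic on $T_x$. As
$H\le G(Y)$, this forces $x\in Y$. Therefore $x\in Q\setminus R$, and (b) holds
with $K=H^f$.
\end{proof}

The second alternative does occur: if $G$ is free on $x$ and $y$, then
$H=\la xy\ra$ lies in no conjugate of a proper canonical centraliser, and (b)
holds with the chain $1<\la x\ra<G$. The next lemma deals with this alternative.

\begin{lem}\label{lem:cyclic}
Let $K$ and $R$ be centralisers and let $\tau:K\to\ZZ$ be a homomorphism with
$\ker\tau\le R$. Then $h(K)\le h(R)+1$.
\end{lem}
\begin{proof}
Let $K=C_0>\cdots>C_k$ be a chain of centralisers, and suppose that
$C_i\cap R=C_{i+1}\cap R$ for some $i$. We claim that
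\begin{equation}\label{eq:drop}
\tau(C_i)\neq0\quad\textrm{and}\quad\tau(C_{i+1})=0.
\end{equation}
If $\tau(C_i)=0$ then $C_i=C_i\cap R\le C_{i+1}$, which is false. If
$\tau(C_{i+1})\neq0$, choose $c\in C_{i+1}$ with $\tau(c)=n>0$. For every
$b\in C_i$ we then have
\[
b^nc^{-\tau(b)}\in C_i\cap\ker\tau\le C_i\cap R\le C_{i+1}.
\]
So $b^n\in C_{i+1}$, and $b\in C_{i+1}$ by Lemma \ref{lem:cent}(ii). Again
$C_i\le C_{i+1}$, and the claim follows.

At most one index $i$ satisfies \eqref{eq:drop}. Hence the centralisers
$C_i\cap R$ include a chain of length at least $k-1$, and so $k-1\le h(R)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a partially commutative group. Then $h(P)=h_X(P)$ for every
canonical centraliser $P$. In particular, the centraliser dimension of $G$ is
finite and equals the height of the lattice $\fC(X;G)$.
\end{thm}
\begin{proof}
Clearly $h(P)\ge h_X(P)$. For the reverse inequality we use induction on the
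integer $n=h_X(P)$. It suffices to show that $h(H)\le n-1$ for every
centraliser $H<P$. Let $K$ be the conjugate of $H$ given by Lemma
\ref{lem:step}. Conjugation is an automorphism of $\fC(G)$, so $h(H)=h(K)$. In
case (a), the inductive hypothesis gives
\[
h(K)\le h(Q)=h_X(Q)\le n-1.
\]
In case (b), Lemma \ref{lem:cyclic} and the inductive hypothesis give
\[
h(K)\le h(R)+1=h_X(R)+1\le (n-2)+1=n-1.
\]
This completes the induction. The last statement is the case
$P=G=C(\emptyset)$.
\end{proof}

To recover the form in which the result is proved in \cite{DKR1}, let
$d=\cd(G)$ and take a chain $G=P_0>\cdots>P_d$, where $P_i=C(Y_i)$ and
$Y_i\subseteq X$. For $i\ge1$ choose $x_i\in Y_i$ which does not centralise
$P_{i-1}$. As the chain cannot be lengthened, $P_i=P_{i-1}\cap C(x_i)$ and
$P_d$ is the centre $Z(G)$. Thus
\[
G>C(x_1)>C(x_1,x_2)>\cdots>C(x_1,\ldots,x_d)=Z(G).
\]

\begin{thebibliography}{99}

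\bibitem{AM} Y.~Antol\'{\i}n and A.~Minasyan, Tits alternatives for graph
products, {\em J. Reine Angew. Math.} {\bf 704} (2015), 55--83.

\bibitem{Bl} V.~A.~Blatherwick, Centraliser dimension of free partially
commutative nilpotent groups of class 2, {\em Glasgow Math. J.} {\bf 50}
(2008), no.~2.

\bibitem{CKN} M.~Casals-Ruiz, I.~Kazachkov and J.~de la Nuez Gonz\'alez, On the
elementary theory of graph products of groups, arXiv:2106.03782.

\bibitem{DK} G.~Duchamp and D.~Krob, Partially commutative Magnus
transformations, {\em Internat. J. Algebra Comput.} {\bf 3} (1993), 15--41.

\bibitem{DKR1} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov,
Centraliser dimension of partially commutative groups, {\em Geom. Dedicata}
{\bf 120} (2006), 73--97; arXiv:math/0506072.

\bibitem{DKR2} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov, Parabolic
and quasiparabolic subgroups of free partially commutative groups,
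{\em J. Algebra} {\bf 318} (2007), 918--932; arXiv:math/0702431.

\bibitem{EKR} E.~S.~Esyp, I.~V.~Kazachkov and V.~N.~Remeslennikov, Divisibility
theory and complexity of algorithms for free partially commutative groups,
{\em Contemp. Math.} {\bf 378} (2005), 319--348.

\bibitem{Fio} E.~Fioravanti, Growth of automorphisms of virtually special
groups, arXiv:2501.12321.

\bibitem{MS} A.~Myasnikov and P.~Shumyatsky, Discriminating groups and
c-dimension, {\em J. Group Theory} {\bf 7} (2004), 135--142.

\bibitem{Schmidt} R.~Schmidt, {\em Subgroup Lattices of Groups}, de Gruyter,
1994.

\bibitem{Serre} J.-P.~Serre, {\em Trees}, Springer, 1980.

\bibitem{Ser} H.~Servatius, Automorphisms of graph groups, {\em J. Algebra}
{\bf 126} (1989), 34--60.

\bibitem{Tim} E.~I.~Timoshenko, Centralizer dimensions of partially commutative
metabelian groups, {\em Algebra Logic} {\bf 57} (2018), no.~1.

\end{thebibliography}
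\end{document}
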